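\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\prob}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Query:} #3\end{minipage}}\par\medskip}

\title{Fully Dynamic Longest Common Substring with Errors\\ in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A longest common substring (LCS) with $k$ errors of strings $S$ and $T$ is a longest substring of $S$ within Hamming or edit distance $k$ of a substring of $T$. We show how to maintain it, for every constant $k$ and either distance, in $\log^{k+\Oh(1)}n$ time per edit operation on $S$ or $T$, where $n$ bounds their total length. The algorithm is deterministic and its bounds are worst-case. The update time remains $n^{o(1)}$ for all $k=o(\log n)$.

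Amir, Charalampopoulos, Pissis, and Radoszewski [ESA 2019] gave the first sublinear update time for $k=0$, and Charalampopoulos, Gawrychowski, and Pokorski [ICALP 2020] made it polylogarithmic using amortization and randomization. To our knowledge, nothing sublinear was known for one mismatch, or for three strings. We also maintain an exact LCS of $m$ strings in $\Ot(\min\{2^m,\sqrt n\})$ time\footnote{Throughout, $\Ot(\cdot)$ hides a power of $\log n$ whose exponent depends on neither $k$ nor $m$.} per edit. For constant $m$ and $k$, this gives polylogarithmic updates whenever $m=2$ or $k=0$. In every other case such bounds would yield near-linear-time triangle detection in sparse graphs.

The main ingredient is a sparse, locally determined set of anchors through which some optimal alignment passes. It works under edit distance and in periodic regions. We apply it also to the dynamic longest repeat with mismatches and to the LCS with errors of compressed strings.
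\end{abstract}

\section{Introduction}

\subsection{Longest Common Substring with Errors}
The longest common substring (LCS) problem asks for a longest string that occurs in each of the given strings. Suffix trees solve it in linear time, for two strings~\cite{Weiner} and for any number of them~\cite{Hui}. Real sequences contain errors, so much of the later work concerns the \emph{LCS with $k$ errors}: a longest substring of $S$ within Hamming or edit distance $k$ of some substring of $T$. For constant $k\ge1$ it can be found in $\Oh(n\log^k n)$ time under either distance~\cite{TAA,TACA}, and in $\Oh(n\log^{k-1/2}n)$ time under Hamming distance~\cite{CKPR}.

Amir, Charalampopoulos, Pissis, and Radoszewski~\cite{ACPR} showed that an exact LCS of two strings can be maintained in $\Ot(n^{2/3})$ time per edit operation. They noted that strongly sublinear updates are unlikely with $\Omega(\log n)$ mismatches, because the static problem is then conditionally hard~\cite{KRS}. They also called for lower bounds for dynamic problems of this kind. Charalampopoulos, Gawrychowski, and Pokorski~\cite{CGP} reduced the update time to $\Oh(\log^7 n)$, amortized and with high probability, and proved an $\Omega(\log n/\log\log n)$ lower bound. Both algorithms handle two strings and no errors. We study the general problem.

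\prob{Fully Dynamic $(m,k)$-LCS}
{Strings $S_1,\ldots,S_m$, $2\le m\le n$, whose total length never exceeds $n$}
{Substitute, insert, or delete a letter in one of the strings, and return a longest fragment of $S_1$ that is within distance $k$ of a substring of each of $S_2,\ldots,S_m$}

\begin{example}
Let $S=\texttt{abcxydef}$ and $T=\texttt{abczdef}$. An LCS with one error, such as \texttt{abcx}, has length~$4$. After \texttt{y} is deleted, all $7$ letters of $S$ form an LCS with one error. The exact LCS has length $3$ both before and after the deletion.
\end{example}

\subsection{Related Problems on Strings}

\paragraph{Dynamic Approximate Pattern Matching}
Clifford et al.~\cite{CGKMU} maintain a pattern $P$ and a text $T$ and test one given position for an occurrence with $k$ mismatches. Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW} find the occurrences with $k$ errors in dynamic strings in $\Ot(k^{\Oh(1)}|T|/|P|)$ time. For a constant number $k$ of wildcards, Ataee Naeini et al.~\cite{AMSS} obtain $\Ot(n^{k/(k+1)})$ time per operation. In these problems the pattern is given, whereas in ours both fragments are unknown.

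\paragraph{Anchors for Static LCS}
Fast algorithms for long common substrings select a small set of positions, called anchors, and extend pairs of anchors in both directions. For mismatches, such sets were built from difference covers in~\cite{C18} and from synchronizing sets and misperiods in~\cite{CKPR}. The full version of~\cite{CKPR} leaves the extension of its approach to edit distance open and points to the computation of anchors as a step that would have to change. We construct anchors for edit distance, though we do not pursue the static running time sought there.

\paragraph{Approximate LCS of Many Strings}
For constant $m$ and $k$, the static problem takes near-linear time; see Hasibi, Mhaskar, and Smyth~\cite{HMS}. The distinction between easy and hard cases that we find is therefore specific to the dynamic setting.

\subsection{Our Results}
All our algorithms are deterministic and all their time bounds are worst-case. For $0\le k\le\log n$ we write
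\[\mu_k=2^{\Oh(k)}\binom{\lceil\log n\rceil+k}{k}.\]
Thus $\mu_k=\Oh(\log^k n)$ for constant $k$, and $\mu_k=n^{o(1)}$ for $k=o(\log n)$.

Our main result (Theorem~\ref{thm:main}) is that an LCS with $k$ errors of two strings can be maintained in $\Ot(\mu_k)$ time per edit, after $\Ot(n\mu_k)$-time preprocessing. For constant $k$, a sequence of $n$ updates thus costs as much as one run of the static algorithms above, up to a fixed power of $\log n$. We do not optimize this power, and we do not claim to improve the exponent $7$ of~\cite{CGP} for $k=0$. The same approach gives:
\begin{itemize}
\item an exact LCS of $m$ strings in $\Ot(\min\{2^m,\sqrt n\})$ time per edit (Theorem~\ref{thm:many});
\item a longest repeat with $k$ mismatches in $\Ot(\mu_k)$ time per edit (Theorem~\ref{thm:repeat});
\item an LCS with $k$ errors of two strings with $z$ LZ77 factors in $\Ot(z\mu_k)$ time (Theorem~\ref{thm:lz}).
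\end{itemize}

Theorem~\ref{thm:hard} delimits these results. For constant $m\ge3$ and $k\ge1$, almost-linear preprocessing with $n^{o(1)}$-time updates would detect triangles in almost-linear time. For $k=0$, update time $2^{o(m)}n^{1/2-\varepsilon}$ would refute the Orthogonal Vectors (OV) hypothesis. By the reduction from OV in~\cite{KRS}, so would almost-linear preprocessing with $n^{o(1)}$-time updates for all $k=\Oh(\log n)$ mismatches. Recent preprints refute several fine-grained hypotheses~\cite{AV,ETH}, including SETH, on which the argument in~\cite{ACPR} rests. We therefore state the hardness results as reductions. The algorithms rely on no hypothesis.

We work in the word RAM with words of $\Omega(\log n)$ bits, and letters are integers bounded by $n^{\Oh(1)}$.

\subsection{Our Techniques}

\paragraph{Anchors under Edit Distance}
As in~\cite{CGP}, we start from a locally consistent parsing. A long alignment with few errors contains a long exact match, on which the parsings of $S$ and $T$ agree. This gives a pair of anchors unless the match is periodic, say with root $\lambda$. In that case we follow the alignment outwards and compare both strings with $\lambda^\infty$. If both deviate from $\lambda^\infty$ at the same moment, each string can find its position without knowing the other. If this never happens, the alignment splits into two independent alignments with $\lambda^\infty$. These can be slid against each other by a period, so for an extremal solution something must obstruct the slide. The obstruction gives the anchors.

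\paragraph{Pairs of Anchors}
It remains to solve a dynamic version, with errors, of the \textsc{Two String Families LCP} problem of~\cite{C18}. We use a variant of the errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL}, organized around pivot strings as in~\cite{BBM}. A tree built on a set $F$ never overestimates the value of any pair of strings, and it is exact as soon as \emph{one} of them lies in $F$. Hence the trees never have to be rebalanced, and a form of the logarithmic method~\cite{BS} makes the whole structure dynamic.

\paragraph{Many Strings}
Each pair of tree nodes gives a dominance problem on colored points in the plane. We solve it by storing a staircase for every subset of the colors, in the spirit of Overmars and van Leeuwen~\cite{OvL}.

\subsection{Roadmap}
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:anchors} constructs the anchors. The algorithms for two strings and for many strings are in Sections~\ref{sec:two} and~\ref{sec:many}. They use two data structures whose details are deferred to Section~\ref{sec:tech}. Sections~\ref{sec:repeat} and~\ref{sec:lz} treat repeats and compressed strings, and Section~\ref{sec:hard} contains the reductions.

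\section{Preliminaries}\label{sec:prel}
Strings are indexed from $0$. We write $S[i\dd j)$ for $S[i]\cdots S[j-1]$, $S[i\dd)$ for a suffix, $S^R$ for the reverse, and $\lcp$ for the length of the longest common prefix of two or more strings. Fragments are truncated at the ends of the string. A \emph{cut} of $S$ is an integer $0\le p\le|S|$. Its \emph{$r$-context} is the pair $(S[p-r\dd p)^R,\,S[p\dd p+r))$.

Let $\Delta=\{(1,1)\}$ for Hamming distance and $\Delta=\{(1,1),(1,0),(0,1)\}$ for edit distance. An \emph{alignment} of $P$ and $Q$ is a finite sequence of points $(i,j)$ with $i\le|P|$ and $j\le|Q|$ that starts at $(0,0)$ and in which each step adds an element of $\Delta$. It may end anywhere. A step from $(i,j)$ is a \emph{match} if it adds $(1,1)$ and $P[i]=Q[j]$; otherwise it is an \emph{error}. The \emph{cost} is the number of errors. The distance $d(P[0\dd i),Q[0\dd j))$ is the least cost of an alignment ending at $(i,j)$. By $\lcp_k(P,Q)$ we denote the largest $i$ for which this distance is at most $k$ for some $j$.

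A \emph{stop} is a point from which no match is possible. An alignment is \emph{greedy} if all its errors start at stops. The following is a form of the standard greedy property of alignments.

\begin{lemma}\label{lem:greedy}
If an alignment of cost $c$ ends at $(i,j)$, then some greedy alignment of cost at most $c$ ends at a point $(i',j')$ with $i'\ge i$ and $j'\ge j$.
\end{lemma}
\begin{proof}
We use induction on $i+j$, the case $i=j=0$ being trivial. If $(0,0)$ is a stop, keep the first step and apply induction to the remaining suffixes. Otherwise make a match, and apply induction to $P[1\dd)$, $Q[1\dd)$, and the point $(\max\{i-1,0\},\max\{j-1,0\})$. This point is reachable at cost at most $c$: removing equal first letters preserves the distance, and if one prefix is empty, the distance is the length of the other.
\end{proof}

\begin{lemma}[{\cite[Section 8 of the full version]{KK}; see also~\cite{MSU}}]\label{lem:strings}
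A persistent collection of strings can be maintained deterministically under creation of one-letter strings, concatenation, splitting, access to a letter, and $\lcp$ queries. Each operation takes $\log^{\Oh(1)}N$ worst-case time, where $N$ bounds the total length of the strings and the alphabet size.
\end{lemma}

We keep the input strings, their reverses, and all auxiliary strings in such a collection, always with $N=n^{\Oh(1)}$. Hence two strings can also be compared lexicographically in $\Ot(1)$ time.

\section{Anchors for LCS with Errors}\label{sec:anchors}

\subsection{Choosing the Anchors}
We use the following parsing. Its construction combines known ideas and is given in Section~\ref{sec:parse}. An \emph{$i$-phrase} is a fragment between two consecutive cuts of $B_i(S)$.

\begin{lemma}\label{lem:parse}
There are an integer $\alpha=\Oh(\log^*n)$ and a rule that assigns to every string $S$ of length at most $n$ sets $\{0,\ldots,|S|\}=B_0(S)\supseteq B_1(S)\supseteq\dots\supseteq B_{\lceil\log n\rceil}(S)\supseteq\{0,|S|\}$ such that:
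\begin{enumerate}[(a)]
\item whether a cut belongs to $B_i(S)$ depends only on $i$ and on its $\alpha2^i$-context;
\item any two consecutive $i$-phrases have total length at least $2^i$;
\item every $i$-phrase longer than $6\cdot2^i$ is, for some $h<i$, an $(h+1)$-phrase that consists of equal $h$-phrases of length at most $2^i$;
\item the sets can be maintained in balanced search trees in $\Ot(1)$ time per edit, split, or concatenation.
\end{enumerate}
\end{lemma}

Let $K=(k+1)(2\alpha+7)$ and $W_i=3K2^i$. The \emph{level} of a length $L$ is $0$ if $L<2K$, and otherwise it is the integer $i$ with $K2^i\le L<K2^{i+1}$. In both cases
\begin{equation}\label{eq:W}
L+k+2^i\le W_i.
\end{equation}

Consider an alignment of some string and $\lambda^\infty$, where $|\lambda|=\rho$. We call the second coordinate of a point its \emph{time}. A point $(z,t)$ of the alignment is \emph{marked} if it is a stop, or if $\rho$ divides $t$ and the alignment contains a stop whose time differs from $t$ by less than $2\rho$.

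\begin{definition}\label{def:anchors}
Fix a level $i$. A \emph{walk} of a fragment $\lambda=S[u\dd u+\rho)$ is a greedy alignment of $S[u\dd u+W_i)$ and $\lambda^\infty$ of cost at most $k$. The \emph{right anchors} of $\lambda$ are the cuts $u+z$, over all marked points $(z,t)$ of all its walks. Its \emph{left anchors} are defined in the same way, reading $S$ backwards from $u+\rho$ and comparing with $(\lambda^R)^\infty$. A cut $b\in B_i(S)$ \emph{owns} the following \emph{level-$i$ anchors}:
\begin{itemize}
\item the cut $b$ itself;
\item for each $h<i$, the right anchors of the $h$-phrase ending at $b$, if its length is at most $2^i$;
\item for each $h<i$, the left anchors of the $h$-phrase starting at $b$, if its length is at most $2^i$.
\end{itemize}
The family $\PP(S)$ consists of the $W_i$-contexts of the level-$i$ anchors, over all levels and owners.
\end{definition}

\begin{lemma}\label{lem:maintain}
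An edit of $S$ inserts and deletes $\Ot(2^{\Oh(k)})$ pairs of $\PP(S)$, and they can be found in this much time. The current position of the anchor of a given pair can be found in $\Oh(\log n)$ time.
\end{lemma}
\begin{proof}
Every walk can be extended by matches until it ends at a stop, and its marked points stay marked. Such a walk is determined by its sequence of errors, so there are at most $3^{k+1}$ of them. Each has at most $k+1$ stops and at most $k+1$ points with any given time, hence $\Oh((k+1)^2)$ marked points. We trace it with at most $k+1$ $\lcp$ queries against a long power of $\lambda$, built by doubling. Thus the pairs of one owner are computed in $\Ot(2^{\Oh(k)})$ time.

By Lemma~\ref{lem:parse}(a), whether $b\in B_i(S)$, and which pairs it owns, depends only on the $3W_i$-context of $b$. After an edit we recompute the pairs of all owners within distance $3W_i+1$ of it. By Lemma~\ref{lem:parse}(b), there are $\Oh(K)$ of them per level. Each pair stores a pointer to its owner in the search tree and the offset of its anchor from the owner.
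\end{proof}

\subsection{Long Exact Matches}
\begin{lemma}\label{lem:sync}
Let $|E|\ge(2\alpha+6)2^i$, and fix some occurrences of $E$ in one or more strings. There is an offset $o$ in $E$ for which one of the following holds. Here $S$ is the string containing an occurrence and $p$ is the cut at offset $o$ in that occurrence.
\begin{enumerate}[(a)]
\item For every occurrence, $p\in B_i(S)$.
\item $E[o-\rho\dd o+\rho)=\lambda\lambda$ for a string $\lambda$ of length $1\le\rho\le2^i$, and every occurrence has this property: if a greedy alignment of $S[p\dd)$ and $\lambda^\infty$ has cost at most $k$ and consumes at most $W_i$ letters of $S$, then $p+z$ is a level-$i$ anchor for each of its marked points $(z,t)$. The mirror property holds to the left of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=[\alpha2^i,|E|-\alpha2^i]$, an interval of length at least $6\cdot2^i$. By Lemma~\ref{lem:parse}(a), for every $h\le i$ all occurrences have their cuts of $B_h$ at the same offsets of $I$. If $B_i$ has a cut there, then (a) holds.

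Otherwise, in each occurrence, $I$ lies strictly inside an $i$-phrase $S[b\dd b')$ to which Lemma~\ref{lem:parse}(c) applies. Its value of $h$ is the largest level with a cut in $I$, so it is the same for all occurrences. The cuts of $B_h$ in $I$ are spaced $\rho\le2^i$ apart. Choose $o$ among them, other than the first and the last. The $h$-phrases on both sides of $o$ lie inside $E$, so they equal the same string $\lambda$ in all occurrences.

Let $u=b'-\rho$. Then $u-p$ is a nonnegative multiple of $\rho$. A greedy alignment of $S[p\dd)$ and $\lambda^\infty$ makes at least $b'-p$ matches before its first stop. So a marked point has time greater than $b'-p-2\rho$, and since it is a stop or its time is a multiple of $\rho$, this time is at least $u-p$. Removing the first $u-p$ matches leaves a walk of $S[u\dd b')$ in which the point is still marked. It thus gives an anchor owned by $b'$. The left side is symmetric, with owner $b$.
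\end{proof}

\subsection{Anchoring an Optimal Alignment}
\begin{lemma}\label{lem:anchor}
The length $L$ of an LCS with $k$ errors of $S$ and $T$ equals
\[\max\{\lcp_{k_1}(P_1,Q_1)+\lcp_{k_2}(P_2,Q_2)\;:\;(P_1,P_2)\in\PP(S),\ (Q_1,Q_2)\in\PP(T),\ k_1+k_2=k\}.\]
\end{lemma}
\begin{proof}
Every such sum is at most $L$, since the two alignments can be joined at the anchors. For the converse, call fragments $X=S[x\dd x+L)$ and $Y=T[y\dd y')$ an \emph{optimal pair} if $d(X,Y)\le k$. Let $i$ be the level of $L$. By~\eqref{eq:W}, it suffices to find an optimal pair with an alignment of cost at most $k$ that passes through a level-$i$ anchor of $S$ and one of $T$ simultaneously. If $i=0$, all cuts are anchors, so let $i\ge1$.

Fix an optimal pair \emph{minimizing $x+y$}. Its alignment contains at least $(L-k)/(k+1)\ge(2\alpha+6)2^i$ consecutive matches. Apply Lemma~\ref{lem:sync} to them, obtaining cuts $p$ of $S$ and $q$ of $T$. In case (a) we are done, so assume (b). Split the alignment at $(p,q)$ into a right half and a left half, the latter read backwards, and make both greedy by Lemma~\ref{lem:greedy}. This can only extend $X$ and $Y$, so the pair is still optimal and still minimizes $x+y$.

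\medskip\noindent\emph{Comparing with $\lambda^\infty$.}
We describe the right half; the left half is symmetric. We give each point $(z,z')$ a time $t$, starting from $0$, so that the points $(z,t)$ form a greedy alignment $\omega_S$ of $S[p\dd)$ and $\lambda^\infty$, and the points $(z',t)$ form a greedy alignment $\omega_T$ of $T[q\dd)$ and $\lambda^\infty$. Repeated points are dropped. Say that $S$ is \emph{blocked} if $(z,t)$ is a stop of $\omega_S$, and likewise for $T$.
\begin{itemize}
\item If neither is blocked, then $S[p+z]=\lambda^\infty[t]=T[q+z']$. The half does not end here, as $X$ is longest, and its next step is a match, as it is greedy. We increase $t$ by $1$, and both $\omega_S$ and $\omega_T$ make a match.
\item If only $S$ is blocked, the next step $(a,b)$, if there is one, is an error. We increase $t$ by $b$. Then $\omega_S$ makes the error $(a,b)$ from a stop, while $\omega_T$ makes a match if $b=1$ and stays in place if $b=0$.
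\item If only $T$ is blocked, we symmetrically increase $t$ by $a$, and $\omega_T$ makes the error $(b,a)$.
\item If both are blocked, then $p+z$ and $q+z'$ are anchors by Lemma~\ref{lem:sync}(b), and we are done.
\end{itemize}
Assume that the last case occurs in neither half. Then each error of the alignment is charged to exactly one of $\omega_S,\omega_T$, and at each of its two ends exactly one string is blocked. Let $t_R$ and $t_L$ be the final times of the two halves. Both are at least $\rho$, because $\lambda$ occurs on both sides of $p$ and $q$.

Let $V\in\{S,T\}$ be the string that is not blocked at a given end. Call this end \emph{loose} if the last $\rho$ steps of $\omega_V$ are matches and $\omega_V$ can be extended by $\rho$ further matches.

\medskip\noindent\emph{Some end is not loose.}
Suppose that both ends are loose. Let $\Lambda[t]=\lambda[t\bmod\rho]$ for all integers $t$. Joining the halves aligns each of $X$ and $Y$ with $\Lambda[-t_L\dd t_R)$, at total cost at most $k$. For $s\in\{-\rho,\rho\}$ define $X_s$ and $Y_s$ as follows. At each end where $T$ is not blocked, add $s$ to that endpoint of $Y$. At each end where $S$ is not blocked, subtract $s$ from that endpoint of $X$.

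By looseness, these changes only add or remove matches with $\Lambda$. At both ends, the index in $\Lambda$ of the endpoint of $Y_s$ now exceeds that of the endpoint of $X_s$ by $s$. Thus $X_s$ is aligned with some $\Lambda[e\dd f)$, and $Y_s$ with $\Lambda[e+s\dd f+s)$, which is the same string. By the triangle inequality, $d(X_s,Y_s)\le k$. Since $|X_\rho|+|X_{-\rho}|=2L$, both new pairs are optimal. Their sums of starting positions are $x+y+\rho$ and $x+y-\rho$, in some order. This contradicts the choice of $(X,Y)$.

\medskip\noindent\emph{An end that is not loose gives anchors.}
Say it is the right end. If one of the last $\rho$ steps of $\omega_V$ is an error, it starts at a stop with time in $[t_R-\rho,t_R]$. Otherwise, extending $\omega_V$ by fewer than $\rho$ matches reaches a stop with time in $[t_R,t_R+\rho)$. The alignment of the blocked string has a stop at time $t_R$.

Let $t^*=\rho\lfloor t_R/\rho\rfloor$. It differs from each of these times by less than $2\rho$. Time grows by at most $1$ per step, so the right half has a point $(z,z')$ with time $t^*$. Both $(z,t^*)$ and $(z',t^*)$ are marked. By~\eqref{eq:W} and Lemma~\ref{lem:sync}(b), $p+z$ and $q+z'$ are level-$i$ anchors.
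\end{proof}

\section{Fully Dynamic LCS with Errors}\label{sec:two}
Lemmas~\ref{lem:maintain} and~\ref{lem:anchor} reduce our task to the following problem. We state it for both $m=2$ and $k=0$, so that it can be reused in Section~\ref{sec:many}. A \emph{tuple} consists of one pair of strings of each color. For $m=2$, the \emph{value} of the tuple $(P_1,P_2),(Q_1,Q_2)$ is $\max_{k_1+k_2=k}(\lcp_{k_1}(P_1,Q_1)+\lcp_{k_2}(P_2,Q_2))$. For $k=0$, it is the $\lcp$ of all first components plus the $\lcp$ of all second components.

\prob{Dynamic String Families LCP}
{An initially empty multiset of pairs of strings, each pair with a color in $\{1,\ldots,m\}$}
{Insert or delete a pair, and return the maximum value of a tuple}

\subsection{Pivot Trees}
Let $F$ be a nonempty multiset of colored strings. Each node $v$ of its \emph{pivot tree} has a nonempty multiset $F_v$, a \emph{budget} $\kappa\ge0$, and an integer \emph{bonus} $\beta_v$. At the root these are $F$, $k$, and $0$. The \emph{pivot} $C$ of $v$ is a lexicographic median of $F_v$.

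Any colored string, in $F$ or not, can be sent down from the root, being copied and modified on the way. Suppose that it arrives at $v$ as $Z$. Its \emph{coordinate} at $v$ is $\ell=\lcp(Z,C)$. It is passed along all of the following edges that apply. The last two kinds are present only if $\kappa\ge1$, in which case there are two colors, and they decrease the budget by $1$.
\begin{itemize}
\item $\mathsf{branch}(\ell,Z[\ell])$, if $\ell<|Z|$. The string, the budget, and the bonus are unchanged.
\item $\mathsf{skip}(\ell)$, if $\ell<|Z|$. The string becomes $Z[\ell+1\dd)$ and the bonus grows by $\ell+1$.
\item $\mathsf{edit}(c,a,b)$, for each $c\in\{1,2\}$ and $(a,b)\in\Delta$. A string of color $c$ is passed only if $\ell+a\le|Z|$ and $\ell+b\le|C|$, and it becomes $C[0\dd\ell+b)\,Z[\ell+a\dd)$. A string of the other color is passed unchanged. The bonus grows by $a-b$ if $c=1$ and is unchanged if $c=2$.
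\end{itemize}
An edge exists only if some member of $F_v$ is passed along it, and the images of these members form the multiset of the child. We write $\ell_v(P)$ for the coordinate at $v$ of a string that enters the root as~$P$.

\begin{lemma}\label{lem:pivot}
Let $|F|=n^{\Oh(1)}$, $H=\lfloor\log|F|\rfloor$, and $V_k=(H+1)(k+1)7^k\binom{H+k}{k}$. Every string reaches at most $V_k$ nodes and can be sent down in $\Ot(V_k)$ time. The tree can be built in $\Ot(|F|V_k)$ time. Moreover:
\begin{enumerate}[(a)]
\item If $k=0$ and $Z_1,\ldots,Z_m$ all reach $v$, then $\min_c\ell_v(Z_c)\le\lcp(Z_1,\ldots,Z_m)$. If one of the strings is in $F$, equality holds for some such $v$.
\item If $P$ of color $1$ and $Q$ of color $2$ both reach $v$, then $\beta_v+\min\{\ell_v(P),\ell_v(Q)\}\le\lcp_k(P,Q)$. If $P$ or $Q$ is in $F$, equality holds for some such $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The strings passed along one $\mathsf{branch}$ edge are all smaller than the pivot or all larger. So such an edge at least halves $|F_v|$, and a path has at most $H$ of them. From each node a string takes at most one $\mathsf{branch}$ edge and at most seven other edges. It therefore reaches at most $\sum_{h\le H,\,e\le k}7^e\binom{h+e}{e}\le V_k$ nodes. The time bounds follow from Lemma~\ref{lem:strings}, with the edges of each node kept in a search tree.

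The minimum coordinate of some strings at a node never exceeds their $\lcp$. If it is smaller, then all the strings have the same coordinate $\ell$ and the same letter at index $\ell$. In that case they all select the same $\mathsf{branch}$ edge, and this edge exists if one of them is in $F_v$. This proves (a).

\emph{The inequality in (b).} Suppose that $P,Q$ at a node with budget $\kappa$ become $P',Q'$ along an edge that adds $\gamma$ to the bonus and leaves budget $\kappa'$. It suffices to show that
\begin{equation}\label{eq:edge}
\gamma+\lcp_{\kappa'}(P',Q')\le\lcp_\kappa(P,Q).
\end{equation}
This is trivial for $\mathsf{branch}$. For $\mathsf{skip}(\ell)$, the removed prefixes have length $\ell+1$ and differ at most in the last letter.

For $\mathsf{edit}(c,a,b)$, let $Z$ be the string of color $c$, let $\ell$ be its coordinate, and let $Z'$ be its image. If $z\ge\ell+b$, then $Z'[0\dd z)$ is within distance $1$ of $Z[0\dd z+a-b)$. If $z<\ell+b$, then $Z'[0\dd z)=Z[0\dd z)$; when $(a,b)=(1,0)$, this is also within distance $1$ of $Z[0\dd z+1)$, which exists. So $Z'[0\dd z)$ is always within distance $1$ of a prefix of $Z$ of length at least $z+a-b$. Now~\eqref{eq:edge} follows from the triangle inequality.

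\emph{Equality in (b).} Let $P,Q$ be at a node $v$ with budget $\kappa$, with coordinates $\ell_P,\ell_Q$, and let one of them be in $F_v$. Put $\ell=\min\{\ell_P,\ell_Q\}$. We show that either $\lcp_\kappa(P,Q)=\ell$, or both strings select an edge for which~\eqref{eq:edge} is an equality. Such an edge exists, and one of the two images is in the multiset of the child, so we can continue from there. As the tree is finite, this proves the claim.

If $\lcp(P,Q)>\ell$, use their common $\mathsf{branch}$ edge. Now suppose that $\lcp(P,Q)=\ell<\lcp_\kappa(P,Q)$. By Lemma~\ref{lem:greedy}, some optimal alignment starts with $\ell$ matches and an error $(a,b)$. Hence $\kappa\ge1$ and
\[\lcp_\kappa(P,Q)=\ell+a+\lcp_{\kappa-1}(P[\ell+a\dd),Q[\ell+b\dd)).\]
\begin{itemize}
\item If $\ell_P=\ell$ and $\ell_Q\ge\ell+b$, use $\mathsf{edit}(1,a,b)$. It turns $P$ into $Q[0\dd\ell+b)P[\ell+a\dd)$.
\item If $\ell_Q=\ell$ and $\ell_P\ge\ell+a$, use $\mathsf{edit}(2,b,a)$. It turns $Q$ into $P[0\dd\ell+a)Q[\ell+b\dd)$.
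\item Otherwise $\ell_P=\ell_Q=\ell$ and $a=b=1$. Use $\mathsf{skip}(\ell)$.
\end{itemize}
In each case the left side of~\eqref{eq:edge} is at least the displayed quantity.
\end{proof}

\subsection{Fixed Pivots}
A point $(x',y')$ \emph{dominates} $(x,y)$ if $x'\ge x$ and $y'\ge y$. The next lemma is proved in Section~\ref{sec:dom}.

\prob{Colored Dominance}
{A multiset of $N$ points in $\{0,\ldots,U-1\}^2$ with colors in $\{1,\ldots,m\}$, where $N,U=n^{\Oh(1)}$}
{Among all $(x,y)$ dominated by a point of every color, return one maximizing $x+y$, together with a point of color $1$ that dominates it}

\begin{lemma}\label{lem:dom}
The answer to \textsc{Colored Dominance} can be maintained under insertions and deletions of points in (a) $\Ot(m2^m)$ time or (b) $\Ot(U)$ time per operation. (c) It can be computed from scratch in $\Ot(N)$ time.
\end{lemma}

Below, $g$ denotes the update time of the chosen dynamic variant. For $m=2$ we have $g=\Ot(1)$.

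\begin{lemma}\label{lem:fixed}
For a multiset $F$ of $n^{\Oh(1)}$ colored pairs, we can build in $\Ot(|F|\mu_k)$ time a structure $\DD(F)$ in which any colored pair can be registered or unregistered in $\Ot(\mu_kg)$ time. It reports a number that is at most the maximum value of a registered tuple, and at least the value of every registered tuple with a member in $F$.
\end{lemma}
\begin{proof}
For each split $k_1+k_2=k$, build the pivot tree of the first components of $F$ with budget $k_1$ and that of the second components with budget $k_2$. Each pair $(v,w)$ of their nodes has an instance of \textsc{Colored Dominance}, created on first use and located through a search tree. To register $(Z_1,Z_2)$, insert the point $(\ell_v(Z_1),\ell_w(Z_2))$ into the instance $(v,w)$ whenever $Z_1$ reaches $v$ and $Z_2$ reaches $w$. Unregistering deletes these points. Their number is
\[\sum_{k_1+k_2=k}V_{k_1}V_{k_2}\le(H+1)^2(k+1)^2\,7^k\binom{2H+k+1}{k}=\Ot(\mu_k)\]
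at most, because $H=\Oh(\log n)$. A heap stores $(\beta_v+x)+(\beta_w+y)$ for each instance $(v,w)$ with answer $(x,y)$, and we report its maximum. The best $x$ and $y$ for a fixed tuple are the minima of its coordinates, so both guarantees follow from Lemma~\ref{lem:pivot}.
\end{proof}

\subsection{Changing Pivots}
\begin{lemma}\label{lem:dyn}
A sequence of $n^{\Oh(1)}$ operations of \textsc{Dynamic String Families LCP} can be processed in $\Ot(\mu_kg)$ worst-case time each.
\end{lemma}
\begin{proof}
Number the pairs $0,1,\ldots$ in order of insertion. Block $(h,q)$ consists of the pairs with numbers in $[q2^h,(q+1)2^h)$, whether or not they have since been deleted. Let $\DD_{h,q}$ be the structure of Lemma~\ref{lem:fixed} for this block. Its \emph{scope} consists of the blocks $(h,q),\ldots,(h,q+3)$.

For $h=0$, we build the structure when its pair arrives, and register the pairs in its scope on arrival. For $h\ge1$, we spread its construction evenly over the first half of the insertions of block $(h,q+1)$. During the second half, each insertion advances a scan of the blocks $(h,q)$ and $(h,q+1)$ by four numbers, registering the pairs that are still present. The scan never overtakes the insertions and ends together with block $(h,q+1)$. The remaining pairs of the scope are registered on arrival.

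An insertion thus costs $\Ot(\mu_kg)$ for each of the $\Oh(\log n)$ values of $h$. A pair is registered in at most four structures for each $h$, and a deletion unregisters it from all of them. We keep the numbers reported by the structures in a heap and return the maximum, which is at most the true answer.

For the converse, take an optimal tuple, and let $s$ and $s'$ be its smallest and largest numbers. Let $\delta_h=\lfloor s'/2^h\rfloor-\lfloor s/2^h\rfloor$, choose the least $h$ with $\delta_h\le3$, and let $q=\lfloor s/2^h\rfloor$. The tuple lies in the scope of $\DD_{h,q}$ and has a member in its block. If $h\ge1$, then $\delta_{h-1}\ge4$ gives $\delta_h\ge2$, so the scan has ended. Hence the whole tuple is registered in $\DD_{h,q}$, which reports its value.
\end{proof}

\subsection{Main Result}
\begin{theorem}\label{thm:main}
Let $0\le k\le\log n$. Under Hamming or edit distance, an LCS with $k$ errors of two strings of total length at most $n$ can be maintained deterministically in $\Ot(\mu_k)$ worst-case time per edit, with $\Ot(n\mu_k)$ space and preprocessing time. The update time is $\log^{k+\Oh(1)}n$ for constant $k$, and $n^{o(1)}$ for $k=o(\log n)$.
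\end{theorem}
\begin{proof}
Maintain $\PP(S)$ and $\PP(T)$ by Lemma~\ref{lem:maintain}, and feed their changes to Lemma~\ref{lem:dyn} with colors $1$ and $2$. By Lemma~\ref{lem:anchor}, the returned value is the length $L$ of an LCS with $k$ errors. It has the form $(\beta_v+x)+(\beta_w+y)$, and it comes with a pair of color $1$, whose anchor $p$ we can locate. By Lemma~\ref{lem:pivot}, the two summands are at most the corresponding $\lcp_{k_1}$ and $\lcp_{k_2}$ values of a tuple containing this pair. These values sum to at most $L$, so both bounds are tight. We return $S[p-\beta_v-x\dd p+\beta_w+y)$.

The preprocessing inserts the input letter by letter. To bound the history, we use time slicing, as in~\cite{ACPR}. Alongside the active copy of the whole structure we prepare a fresh one, starting from empty strings. With each edit we copy two more letters of the input to the fresh copy, and we forward the edit to it if it falls in the part already copied. After $\Oh(n)$ edits the fresh copy holds the input and becomes active. Each copy thus receives $\Oh(n)$ edits in its lifetime. As $\mu_k=n^{\Oh(1)}$, it performs $n^{\Oh(1)}$ operations, as the lemmas require. Its space is bounded by its total time, $\Ot(n\mu_k)$.
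\end{proof}

\section{Fully Dynamic LCS of Many Strings}\label{sec:many}
In this section $k=0$. The anchors of Definition~\ref{def:anchors} serve any number of strings at once.

\begin{lemma}\label{lem:manyanchor}
Let $X$ be an LCS of $S_1,\ldots,S_m$ and let $i$ be the level of $|X|$. There is an offset in $X$ at which the leftmost occurrence of $X$ in every $S_c$ has a level-$i$ anchor.
\end{lemma}
\begin{proof}
This is trivial for $i=0$. Otherwise apply Lemma~\ref{lem:sync} to the leftmost occurrences, and assume case (b), with offset $o$. Compare $X$ with the periodic extension of $\lambda$ in both directions from $o$. If there is a mismatch on some side, the first one gives a stop for every occurrence, and we are done.

Otherwise $X$ has period $\rho$. If this period extended $\rho$ letters to the left of an occurrence, then $X$ would also occur $\rho$ positions earlier. So for every occurrence, the error-free alignment to the left reaches a stop at a time in $[o,o+\rho)$. Its point with time $\rho\lfloor o/\rho\rfloor$ is marked. By~\eqref{eq:W}, every occurrence has an anchor at offset $o\bmod\rho$.
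\end{proof}

\begin{theorem}\label{thm:many}
An LCS of $m$ strings of total length at most $n$ can be maintained deterministically in $t=\Ot(\min\{2^m,\sqrt n\})$ worst-case time per edit, with $\Oh(nt)$ space and preprocessing time.
\end{theorem}
\begin{proof}
Give $\PP(S_c)$ color $c$. By Lemma~\ref{lem:manyanchor}, the maximum value of a tuple is the length of an LCS, and it is attained within one level. If $2^m\le\sqrt n$, we proceed as in Theorem~\ref{thm:main}, with Lemma~\ref{lem:dom}(a).

Otherwise we split the levels in two and return the better answer. The pairs at levels with $2^i\le\sqrt n$ consist of strings of length $\Ot(\sqrt n)$, which also bounds their coordinates. We maintain them by Lemmas~\ref{lem:dyn} and~\ref{lem:dom}(b). The remaining levels matter only if the LCS is longer than $\sqrt n$, which requires $m<\sqrt n$. Each of them then has $\Oh(m+n/2^i)=\Oh(\sqrt n)$ owners. After every edit we build the two pivot trees of all their $\Ot(\sqrt n)$ pairs, form the instances from the proof of Lemma~\ref{lem:fixed}, and solve them by Lemma~\ref{lem:dom}(c). Preprocessing and time slicing are as before, with the creation of an empty string counted as one edit.
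\end{proof}

\section{Technical Data Structures}\label{sec:tech}

\subsection{Locally Consistent Parsing}\label{sec:parse}
We follow the parsings of~\cite{BGP,KK}, in which long phrases wait for the short ones to catch up. Phrases are named by their first difference from a neighbor, as in~\cite{KS}. We use deterministic coin tossing in the following form. It is obtained by $3$-coloring the sequence and starting a new group at each local minimum among positions $3,\ldots,r-1$.

\begin{lemma}[\cite{CV,MSU}]\label{lem:cv}
A sequence of $r\ge2$ integers of $\Oh(\log n)$ bits, with adjacent ones distinct, can be split into groups of $2$ to $6$ consecutive elements by a local rule. Whether a group ends at a given place is computed in $\Ot(1)$ time from the $\Oh(\log^*n)$ nearest elements on each side, or fewer if the sequence ends.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:parse}]
Round $i\ge1$ turns $B_{i-1}$ into $B_i$ in two steps. In this round a fragment is \emph{short} if its length is at most $2^i$.

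First, remove every cut that separates two equal short $(i-1)$-phrases. Each resulting piece is a power of an $(i-1)$-phrase, its \emph{root}. Adjacent short pieces have different roots.

Second, take each maximal sequence of $r\ge2$ consecutive short pieces, with roots $\lambda_1,\ldots,\lambda_r$. For $j<r$, name the $j$th piece $(l,\lambda_j[l])$, where $l=\lcp(\lambda_j,\lambda_{j+1})$ and $\lambda_j[l]$ is a special symbol if $l=|\lambda_j|$. The last piece gets a reserved name. Adjacent names differ, since equal values of $l$ force different second components. Merge the pieces in the groups given by Lemma~\ref{lem:cv}.

(a) For some $c=\Oh(\log^*n)$, the fate of a cut in round $i$ depends only on the letters, the string ends, and the cuts of $B_{i-1}$ within distance $c2^i$. With $\alpha=2c$ we have $c2^i+\alpha2^{i-1}=\alpha2^i$, and the claim follows by induction.

(b) The claim is clear for $i=0$, and also if one of the two phrases is not short. Otherwise both come from the same maximal sequence of short pieces, so both are groups. Each contains at least two $(i-1)$-phrases and has length at least $2^{i-1}$ by induction.

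(c) A group formed in a round up to $i$ has length at most $6\cdot2^i$. A longer $i$-phrase was therefore formed in the first step of some round $h+1\le i$.

(d) The tree of $B_i$ stores phrase lengths with subtree sums, so it can be split and joined in logarithmic time. An edit is a constant number of splits and concatenations. By (a), only cuts within distance $\alpha2^i$ of the place of an operation can change. For $i=1,2,\ldots$ we remove these cuts from $B_i$, and then test each cut of the updated $B_{i-1}$ in this range. By (b) there are $\Oh(\alpha)$ cuts to remove and to test. Each test takes $\Ot(1)$ time.
\end{proof}

\subsection{Colored Dominance}\label{sec:dom}
\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Let $f_c(y)$ be the largest first coordinate of a point of color $c$ with second coordinate at least $y$, or $-\infty$ if there is none. We are to maximize $y+\min_cf_c(y)$. For each color we keep its points sorted by the second coordinate, with subtree maxima of the first. This evaluates $f_c(y)$ and finds a dominating point in logarithmic time.

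(a) Take a complete binary tree over the first coordinates, storing only nonempty nodes. For a node $v$ and a nonempty set $A$ of colors, let $f_{v,A}$ be $\min_{c\in A}f_c$ computed from the points below $v$ alone. Store this function in a persistent segment tree over $y$, in which a constant subtree may be a single node. Each node of the segment tree holds the maximum of $y+f_{v,A}(y)$ over its range. We also store at $v$ the largest second coordinate of each color. The answer is read at the root, for the set of all colors.

At a leaf, $f_{v,A}$ has at most two pieces. Let $v$ have a left child $v_0$ and a right child $v_1$. Let $A_y$ be the set of colors in $A$ that have no point below $v_1$ with second coordinate at least $y$. First coordinates below $v_1$ exceed those below $v_0$, so
\[f_{v,A}(y)=\begin{cases}f_{v_1,A}(y)&\text{if }A_y=\emptyset,\\ f_{v_0,A_y}(y)&\text{otherwise.}\end{cases}\]
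The set $A_y$ grows with $y$. Hence $f_{v,A}$ consists of at most $m+1$ slices of functions stored at the children, and path copying assembles it in $\Ot(m)$ time. An update recomputes $2^m-1$ functions at each of $\Oh(\log U)$ nodes.

(b) For each $y$ keep the finite values $f_c(y)$ in a search tree. After an update of color $c$, refresh $f_c(y)$ for all $y$. Then scan the values of $y$ whose tree has $m$ entries.

(c) Sweep the points by decreasing second coordinate, keeping the current finite values $f_c(y)$ in one search tree.
\end{proof}

\section{Fully Dynamic Longest Repeat with Mismatches}\label{sec:repeat}
A \emph{repeat with $k$ mismatches} in $S$ is a pair of fragments with different starting positions and Hamming distance at most $k$. The case $k=0$ was solved in $\Ot(n^{2/3})$ time per edit in~\cite{ACPR}.

\begin{theorem}\label{thm:repeat}
The length of a longest repeat with $k$ mismatches, and one of its two fragments, can be maintained within the bounds of Theorem~\ref{thm:main}.
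\end{theorem}
\begin{proof}
Repeat the proof of Lemma~\ref{lem:anchor} with $T=S$, allowing only pairs with $x\ne y$. The two anchors it finds are then different cuts. Only the sliding argument can fail, and only if both ends are loose and $|y-x|=\rho$. By symmetry let $q=p+\rho$. Then $T$ is blocked at time $t$ exactly when $S$ is blocked at time $t+\rho$. If $S$ were blocked at $t_R$, then $T$ would be blocked at $t_R-\rho$, contrary to looseness. So $T$ is blocked at $t_R$, and $\omega_S$ extends by $\rho$ matches to a stop at time $t_R+\rho<t^*+2\rho$. The point with time $t^*$ again gives two anchors.

To avoid pairing a cut with itself, we separate cuts by bits, as in~\cite{ACPR}. Give each letter a unique positive identifier of $\Oh(\log n)$ bits when it is inserted. A cut takes the identifier of the next letter, and the last cut takes $0$. For each bit position, run Lemma~\ref{lem:dyn} on $\PP(S)$, coloring each pair by that bit of its anchor. Two different cuts get different colors in some run, and equal cuts never do. Identifiers change only next to an edit, where the pairs are recomputed anyway.
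\end{proof}

\section{LCS with Errors in Compressed Strings}\label{sec:lz}
An LZ77 factorization writes a string as a sequence of factors, each of which is a single letter or a copy of a fragment that starts earlier.

\begin{theorem}\label{thm:lz}
Let $S$ and $T$ have total length $n$ and be given by LZ77 factorizations with $z$ factors in total. For $k\le\log n$, an LCS with $k$ errors can be computed deterministically in $\Ot(z\mu_k)$ time.
\end{theorem}
\begin{proof}
Make the trees of Lemma~\ref{lem:parse}(d) persistent by path copying. Build the strings, their reverses, and the sets $B_i$ with $\Oh(z\log n)$ splits and concatenations, using doubling for factors that overlap their source.

Consider a cut $b\in B_i(S)$ at distance at least $3W_i$ from both ends. The leftmost occurrence of $S[b-3W_i\dd b+3W_i)$ does not lie inside one factor. Its middle cut has the same $3W_i$-context as $b$, so it belongs to $B_i(S)$ and owns the same pairs. It therefore suffices to use owners within distance $3W_i$ of a factor boundary or of an end. There are $\Oh(Kz)$ of them per level. Apply Lemma~\ref{lem:fixed} to all their pairs, register them all, and recover the fragment as in Theorem~\ref{thm:main}.
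\end{proof}

\section{Hardness of the Remaining Cases}\label{sec:hard}
Abboud and Vassilevska Williams~\cite{AVW} conjectured that detecting a triangle in a graph with $M$ edges needs $M^{1+\Omega(1)}$ time. In the OV problem we are given two sets of $N$ Boolean vectors and look for an orthogonal pair with one vector from each. The OV hypothesis says that there is no $\delta>0$ for which this takes $\Oh(N^{2-\delta})$ time in dimension $c\log N$ for every constant $c$. Both reductions below use only substitutions, over alphabets of polynomial size.

\begin{theorem}\label{thm:hard}
\begin{enumerate}[(a)]
\item Fix $m\ge3$, $k\ge1$, and either distance. If \textsc{Fully Dynamic $(m,k)$-LCS} has preprocessing time $n^{1+o(1)}$ and update time $n^{o(1)}$, then triangles can be detected in $M^{1+o(1)}$ time.
\item If, for some $\varepsilon>0$, \textsc{Fully Dynamic $(m,0)$-LCS} has preprocessing time $n^{\Oh(1)}$ and update time $2^{o(m)}n^{1/2-\varepsilon}$, then the OV hypothesis is false.
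\end{enumerate}
\end{theorem}
\begin{proof}
(a) Remove isolated vertices and introduce letters $a_u,b_u$ for each vertex $u$. Let $S_1$ be the concatenation of $a_u^kb_v^k\#$ over all edges $\{u,v\}$, and let $S_4,\ldots,S_m$ be copies of $S_1$. Each of $S_2$ and $S_3$ has one block $\$^{2k}$ per vertex. Thus $n=\Oh(M)$. To process a vertex $w$, change the block of each neighbor $u$ to $a_u^k\$^k$ in $S_2$ and to $\$^kb_u^k$ in $S_3$. Read the answer and undo the changes. Over all $w$ this takes $\Oh(M)$ substitutions.

If $w$ forms a triangle with an edge $\{u,v\}$, then $a_u^kb_v^k$ shows that the answer has length at least $2k$. Conversely, let $X$ be a substring of length $2k$ of the answer. At most $k$ of its letters are absent from $S_2$, so at least $k$ have the form $a_u$ with $u$ adjacent to $w$. Likewise, at least $k$ have the form $b_v$ with $v$ adjacent to $w$. So $X$ avoids $\#$ and equals $a_u^kb_v^k$ for an edge that forms a triangle with $w$.

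(b) Let the dimension be $m=c\log N$ and the preprocessing time be $\Oh(n^\gamma)$ with $\gamma\ge1$. Split the first set into groups of $r=\lceil N^{1/(2\gamma)}\rceil$ vectors. Fix a group $u_1,\ldots,u_r$. Let $Z$ consist of $2r-1$ distinct letters and let $Z_1,\ldots,Z_r$ be its substrings of length $r$. All of them contain the middle letter of $Z$. For each coordinate $e$, let $S_e$ be $Z$ followed by $\#_eZ_j$ for all $j$ with $u_j[e]=0$. Then $n=\Oh(mr^2)$.

To process a vector $v$ of the second set, replace the middle letter of the initial $Z$ in $S_e$ by $\#_e$ whenever $v[e]=1$, read the answer, and undo the changes. A common substring of length $r$ avoids the separators, so it is some $Z_j$. Moreover, $Z_j$ occurs in $S_e$ if and only if $v[e]=0$ or $u_j[e]=0$. Hence the LCS has length at least $r$ exactly when $v$ is orthogonal to some $u_j$.

Over all groups, preprocessing takes $N^{2+o(1)}/r$ time and the updates take $N^{2+o(1)}/r^{2\varepsilon}$ time. The saving in the exponent does not depend on $c$.
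\end{proof}

\section{Final Remarks}
A longest common substring can be maintained in polylogarithmic time with any constant number of errors, or with any constant number of strings. Allowing both at once makes the problem at least as hard as triangle detection. We do not know the best polynomial update time in that case, even for three strings and one mismatch. Our anchors rely on greedy alignments, so weighted edit distance would need a different argument. Finally, the static algorithms for constant $k$ use linear space, and it would be interesting to remove the factor $\mu_k$ from the space in Theorem~\ref{thm:main}.

\end{document}
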